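\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\avn}[1]{\mathbf{Av}_n(#1)}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}
\title[Fixed points of 321-avoiding permutations from one inequality]
{Fixed points of 321-avoiding permutations\\ from one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hoffman, Rizzolo and Slivken on the number and
location of the fixed points of a random $321$-avoiding permutation. Because consecutive
Catalan numbers have ratio less than $4$, the limiting probabilities are lower bounds for the
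corresponding probabilities at finite $n$, and this yields convergence in total variation at the
optimal rate $n^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

A permutation $\tau$ of $[n]=\{1,\dots,n\}$ avoids the pattern $321$ if there are no indices
$i<j<k$ with $\tau(i)>\tau(j)>\tau(k)$. We write $\avn{321}$ for the set of these permutations
and $\tau_n$ for a uniformly random element of it.

The fixed points of such permutations were first studied from an enumerative and bijective point
of view, by Robertson, Saracino and Zeilberger \cite{RSZ} and by Elizalde and Pak \cite{EP}.
Miner and Pak \cite{MP} showed that, with high probability, the fixed points of $\tau_n$ lie within
$o(n)$ of $1$ or $n$. Hoffman, Rizzolo and Slivken \cite{HRS} then found the joint limit law of all
of their locations. Their proof encodes $\tau_n$ by a plane tree. It combines the local limit
theorem for conditioned Galton--Watson trees, the spine decomposition of the size-biased tree and
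the Skorokhod representation theorem.

Later work offers other routes to all or part of this result. The limit law of the total number of
fixed points follows from singularity analysis, as in Chelikavada and Panzo \cite{CP}. Closest to
this note is the work of Pinsky \cite{Pinsky}, who splits $\tau_n$ into indecomposable blocks and
takes limits one block at a time, starting from the left. His result describes the left end of
$\tau_n$, but it does not address the joint law of the two ends or the fixed points between them.
One can get that information by treating the blocks as a Gibbs partition and applying Stufler's
theorems on the giant component (see \cite{S1} and \cite[Theorem 3.11]{S2}), which rest on the
theory of subexponential distributions. Borga, Bouvel, F\'eray and Stufler
\cite[Proposition 3.2]{BBFS} argue in this way for substitution-closed classes.

We use the same blocks, but replace the limit theorems by an inequality. Prescribe the lengths of
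all blocks other than the one covering the middle of $[n]$. The probability of seeing these lengths
is \emph{at least} the probability that the proposed limit gives them. Since the proposed limit has
total mass $1$, almost no mass is left for anything else. Thus tightness, the existence of a giant
block and the independence of the two ends need no separate arguments, and no trees, generating
functions or asymptotic formulas appear. The only facts we quote are the classical ones in
\eqref{catalan} below. Passing from a lower bound to a bound in total variation is a standard
device, the same one that underlies Scheff\'e's lemma.

Section \ref{blocks} counts permutations with given block lengths, Section \ref{limit} writes
down the limiting probabilities, and Section \ref{fixed} compares the two.

To state the theorem, record the fixed points in each half of $[n]$, measured from the
corresponding end, in the pair of measures
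\[
F_n=\left(\sum_{i=1}^{\lfloor n/2\rfloor}\delta_i\cf_{\{\tau_n(i)=i\}},\
\sum_{i=\lfloor n/2\rfloor+1}^{n}\delta_{n+1-i}\cf_{\{\tau_n(i)=i\}}\right).
\]

\begin{theorem}[{Hoffman, Rizzolo and Slivken \cite[Theorem 1]{HRS}}]\label{main}
Let $N,M,X_1,Y_1,X_2,Y_2,\dots$ be independent, with $\P(N=a)=\P(M=a)=2^{-a-1}$ for $a\geq0$ and
\[
\P(X_i=k)=\P(Y_i=k)=\frac{1}{k2^{2k-1}}\binom{2k-2}{k-1},\qquad k\geq 1.
\]
Then, as $n\to\infty$,
\[
F_n\overset{d}{\longrightarrow}F:=\left(\sum_{k=1}^{N}\delta_{X_1+\dots+X_k}\cf_{\{X_k=1\}},\
\sum_{k=1}^{M}\delta_{Y_1+\dots+Y_k}\cf_{\{Y_k=1\}}\right)
\]
in the space of pairs of finite measures on $\{1,2,3,\dots\}$, with the weak topology in each
coordinate.
\end{theorem}

The topology plays no role in the proof. All of the $F_n$ and $F$ take values in one countable
set, and we show that the total variation distance
\[
\dtv(F_n,F)=\sup_A\,|\P(F_n\in A)-\P(F\in A)|
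\]
tends to $0$. A few more lines give its exact order, which we have not seen in the literature.

\begin{theorem}\label{rate}
For every $n\geq2$,
\[
\frac{1}{12\sqrt n}\leq\dtv(F_n,F)\leq\frac{2}{\sqrt n}.
\]
\end{theorem}

Forgetting the locations gives a quantitative form of the limit law for the numbers of fixed
points found in \cite{HRS}.

\begin{corollary}\label{count}
For $n\geq 2$, the pair formed by the numbers of fixed points $i$ of $\tau_n$ with $i\leq n/2$ and
with $i>n/2$ is within $2/\sqrt n$, in total variation, of a pair of independent random variables
that each take the value $k\geq0$ with probability $2\cdot3^{-k-1}$.
\end{corollary}

\section{The blocks of a permutation in $\avn{321}$}\label{blocks}

Let $C_n=\frac1{n+1}\binom{2n}{n}$ be the $n$th Catalan number. It is classical (see for example
\cite[Chapter 4]{Bona}) that
\begin{equation}\label{catalan}
\#\avn{321}=C_n\qquad\text{and}\qquad C_n=\sum_{k=1}^nC_{k-1}C_{n-k},\qquad n\geq1.
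\end{equation}

A \emph{composition} is a finite, possibly empty, sequence $x=(x_1,\dots,x_a)$ of positive
integers. We put
\[
|x|=x_1+\dots+x_a\qquad\text{and}\qquad w(x)=C_{x_1-1}\cdots C_{x_a-1},
\]
so that the empty composition has $|x|=0$ and $w(x)=1$.

Given a permutation $\tau$ of $[n]$, cut $[n]$ after every $k$ for which $\tau([k])=[k]$. The
resulting intervals are the \emph{blocks} of $\tau$. Their lengths, read from left to right, form
a composition that we call the \emph{shape} of $\tau$. For example,
$1\,|\,3\,2\,|\,6\,4\,8\,5\,7\,|\,9$ has shape $(1,2,5,1)$. A permutation with a single block is
\emph{indecomposable}. Both parts of the next lemma are well known, and the argument for (ii) is
the one in \cite[Lemma 1]{Pinsky}.

\begin{lemma}\label{shape}
\textup{(i)} A permutation $\tau\in\avn{321}$ fixes $i$ if and only if $\{i\}$ is a block of $\tau$.

\textup{(ii)} If $|x|=n$, then exactly $w(x)$ elements of $\avn{321}$ have shape $x$.
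\end{lemma}

\begin{proof}
(i) Each block is mapped to itself, so a block of length $1$ is a fixed point. Conversely, let
$\tau(i)=i$. If $\tau([i-1])\neq[i-1]$, then a value larger than $i$ occurs before position $i$
and a value smaller than $i$ occurs after it, which gives the pattern $321$. Hence
$\tau([i-1])=[i-1]$ and $\tau([i])=[i]$.

(ii) A permutation of shape $x$ amounts to a choice of an indecomposable permutation of each
block. Both positions of any inversion lie in the same block, so the permutation avoids $321$
exactly when every block does. The required number is therefore $I_{x_1}\cdots I_{x_a}$, where
$I_k$ counts the indecomposable $321$-avoiding permutations of $[k]$. Splitting off the first
block gives $C_n=\sum_{k=1}^nI_kC_{n-k}$ for all $n\geq1$. Comparing this with \eqref{catalan}, we
get $I_k=C_{k-1}$ by induction on $k$.
\end{proof}

\section{The limiting compositions}\label{limit}

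Our argument depends on the limit having total mass $1$. This is implicit in the statement of
Theorem \ref{main}, and it is quickly checked. The numbers
$u_k=4^{-k}\binom{2k}{k}=\prod_{j=1}^k\bigl(1-\frac1{2j}\bigr)$ decrease from $u_0=1$ to $0$, and
\begin{equation}\label{step}
\P(X_1=k)=\frac{2C_{k-1}}{4^k}=\frac{u_{k-1}}{2k}=u_{k-1}-u_k ,
\end{equation}
so these probabilities sum to $1$.

Consider the independent random compositions $\bX=(X_1,\dots,X_N)$ and $\bY=(Y_1,\dots,Y_M)$. For
every composition $x=(x_1,\dots,x_a)$,
\begin{equation}\label{law}
\P(\bX=x)=\P(\bY=x)=\frac1{2^{a+1}}\prod_{j=1}^a\frac{2C_{x_j-1}}{4^{x_j}}
=\frac{w(x)}{2\cdot4^{|x|}}.
\end{equation}
If we write $\mu(x)=\sum_{k=1}^a\delta_{x_1+\dots+x_k}\cf_{\{x_k=1\}}$, then
$F=(\mu(\bX),\mu(\bY))$.

\section{From blocks to fixed points}\label{fixed}

For compositions $x=(x_1,\dots,x_a)$ and $y=(y_1,\dots,y_b)$ with $|x|+|y|<n$, let $E_n(x,y)$ be
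the event that $\tau_n$ has shape
\[
(x_1,\dots,x_a,\ n-|x|-|y|,\ y_b,\dots,y_1).
\]
Here is the inequality of the title.

\begin{theorem}\label{ineq}
If $|x|+|y|<n$, then $\P(E_n(x,y))\geq\P(\bX=x,\ \bY=y)$.
\end{theorem}

\begin{proof}
Put $s=|x|+|y|$. Since $C_{k+1}/C_k=(4k+2)/(k+2)<4$ for all $k\geq 0$, Lemma \ref{shape}(ii) and
\eqref{law} give
\[
\P(E_n(x,y))=w(x)w(y)\frac{C_{n-s-1}}{C_n}\geq\frac{w(x)w(y)}{4^{s+1}}=\P(\bX=x)\,\P(\bY=y).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\geq2$ and $m=\lfloor n/2\rfloor$, and consider only pairs $(x,y)$ with $|x|<m$ and $|y|<m$.
On $E_n(x,y)$, the block $\{|x|+1,\dots,n-|y|\}$ contains both $m$ and $m+1$. So $x$ and $y$ can be
read off from $\tau_n$: they list the lengths of the blocks on the two sides of the block
containing $m$, from the ends inward. In particular, these events are disjoint. The middle block
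has length at least $2$, so by Lemma \ref{shape}(i) the fixed points of $\tau_n$ are the points
$x_1+\dots+x_k<m$ with $x_k=1$ and the points $n+1-(y_1+\dots+y_k)>m$ with $y_k=1$. That is,
$F_n=(\mu(x),\mu(y))$ on $E_n(x,y)$.

Let $A$ be any set of pairs of measures. Summing the inequality of Theorem \ref{ineq} over those
of our pairs for which $(\mu(x),\mu(y))\in A$, we obtain
\[
\P(F_n\in A)\geq\P(F\in A,\ |\bX|<m,\ |\bY|<m)\geq\P(F\in A)-2\,\P(|\bX|\geq m).
\]
The same holds for the complement of $A$, and therefore
\begin{equation}\label{tv}
\dtv(F_n,F)\leq2\,\P(|\bX|\geq m).
\end{equation}
The right side tends to $0$ because $|\bX|$ is almost surely finite. Hence
$\mathbb{E}\,g(F_n)\to\mathbb{E}\,g(F)$ for every bounded function $g$, and in particular for every
bounded continuous one.
\end{proof}

This completes the proof of the theorem of Hoffman, Rizzolo and Slivken. For the rate, it remains
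to evaluate the tail in \eqref{tv}.

\begin{proof}[Proof of Theorem \ref{rate}]
Lemma \ref{shape}(ii) gives $\sum_{|x|=k}w(x)=C_k$. By \eqref{law} and \eqref{step},
\[
\P(|\bX|=k)=\frac{C_k}{2\cdot4^k}=\P(X_1=k+1),\qquad\text{so}\qquad
\P(|\bX|\geq m)=\P(X_1>m)=u_m .
\]
Thus $\dtv(F_n,F)\leq 2u_m$. In the other direction, the event $\{N\geq2,\ X_1>m,\ X_2=1\}$ has
probability $u_m/8$. On this event the first coordinate of $F$ has an atom beyond $m$, which the
first coordinate of $F_n$ never has. Thus $\dtv(F_n,F)\geq u_m/8$. Finally, multiplying
$u_1^2=1/4$ by the inequalities
$\frac{j-1}{j}\leq\bigl(1-\frac1{2j}\bigr)^2\leq\frac{2j-1}{2j+1}$ for $2\leq j\leq m$ shows that
\[
\frac1{2n}\leq\frac1{4m}\leq u_m^2\leq\frac1{2m+1}\leq\frac1n .
\]
Since $8\sqrt2<12$, both bounds follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
The two counts are the total masses of the coordinates of $F_n$, and applying a function cannot
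increase total variation distance. The total masses of the coordinates of $F$ are independent.
As $\P(X_1=1)=1/2$, each has probability generating function
\[
\sum_{a\geq0}2^{-a-1}\Bigl(\frac{1+z}2\Bigr)^a=\frac2{3-z}=\sum_{k\geq0}2\cdot3^{-k-1}z^k .
\]
Now apply Theorem \ref{rate}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Bona}
M.~B\'ona, \emph{Combinatorics of Permutations}, Chapman \& Hall/CRC, Boca Raton, 2004.

\bibitem{BBFS}
J.~Borga, M.~Bouvel, V.~F\'eray and B.~Stufler, \emph{A decorated tree approach to random
permutations in substitution-closed classes}, Electron. J. Probab. \textbf{25} (2020).
Numbering as in arXiv:1904.07135.

\bibitem{CP}
A.~Chelikavada and H.~Panzo, \emph{Limit theorems for fixed point biased permutations avoiding a
pattern of length three}, Discrete Math. Theor. Comput. Sci. \textbf{28}:2 (2026), \#8.

\bibitem{EP}
S.~Elizalde and I.~Pak, \emph{Bijections for refined restricted permutations}, J. Combin. Theory
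Ser. A \textbf{105} (2004), 207--219.

\bibitem{HRS}
C.~Hoffman, D.~Rizzolo and E.~Slivken, \emph{Fixed points of 321-avoiding permutations}, Proc.
Amer. Math. Soc. \textbf{147} (2019), 861--872. Numbering as in arXiv:1607.08742.

\bibitem{MP}
S.~Miner and I.~Pak, \emph{The shape of random pattern-avoiding permutations}, Adv. in Appl. Math.
\textbf{55} (2014), 86--130.

\bibitem{Pinsky}
R.~G. Pinsky, \emph{The infinite limit of random permutations avoiding patterns of length three},
Combin. Probab. Comput. \textbf{29} (2020), 137--152. Numbering as in arXiv:1806.07669.

\bibitem{RSZ}
A.~Robertson, D.~Saracino and D.~Zeilberger, \emph{Refined restricted permutations}, Ann. Comb.
\textbf{6} (2002), 427--444.

\bibitem{S1}
B.~Stufler, \emph{Gibbs partitions: the convergent case}, Random Structures Algorithms \textbf{53}
(2018), 537--558.

\bibitem{S2}
B.~Stufler, \emph{Gibbs partitions: a comprehensive phase diagram}, arXiv:2204.06982.

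\end{thebibliography}

\end{document}
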